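\documentclass[11pt]{article}

\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cd}{\mathcal{D}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\POL}{\mathrm{POL}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\inner}[1]{\langle #1 \rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of the PTAS for Agnostically Learning Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daniely proved that, under the uniform distribution on the sphere, halfspaces can be agnostically learned to error $(1+\mu)\opt+\epsilon$ in time $\poly(d,1/\epsilon)$ for every fixed $\mu>0$. We give a short proof of this theorem, including its bounds on time and labels. The approximation theory in the original proof is replaced by one application of Taylor's theorem. The constant-factor learner, used there as a black box, is replaced by a perceptron step that we analyze in a few lines. The exponent of $d$ improves from $O(\log^3(1/\mu)/\mu^2)$ to $O(1/\mu^2)$.
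\end{abstract}

\section{Introduction}

Let $\cd$ be a distribution on $S^{d-1}\times\{\pm1\}$, $d\ge2$, whose marginal on the sphere is uniform. Nothing is assumed about the labels. The error of a classifier $h$ is $\Err_\cd(h)=\Pr_{(x,y)\sim\cd}(h(x)\ne y)$, and $\opt$ is the least error of a halfspace $h_w(x)=\sign(\inner{w,x})$, $\|w\|=1$. An agnostic learner draws examples from $\cd$ and looks for a classifier, not necessarily a halfspace, whose error is close to $\opt$.

Error $\opt+\epsilon$ can be reached in time $d^{O(1/\epsilon^2)}$ \cite{KKMS,DKN}, and error $O(\opt)+\epsilon$ in time $\poly(d,1/\epsilon)$ \cite{ABL}. Daniely \cite{Dan} showed that the constant in the second result can be brought arbitrarily close to $1$. We reprove his theorem in the following form.

\begin{theorem}[main]\label{thm:main}
There is an algorithm that, given $0<\mu,\epsilon\le1$, runs in time $\poly(d^{1/\mu^2},1/\epsilon)$ and with probability at least $2/3$ returns a classifier of error at most $(1+\mu)\opt+\epsilon$.
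\end{theorem}

We keep Daniely's plan: find a rough halfspace, then correct it by polynomial regression in a strip around its boundary. The simplification is in the analysis. The proof in \cite{Dan} takes the rough halfspace from \cite{ABL}. It derives a formula and tail bounds for the density of the optimal linear form in the strip. It then builds an approximating polynomial from Jackson's theorem, an amplifier based on the error function, and a bound on the growth of polynomials. It also treats large noise and very accurate rough halfspaces as separate cases.

None of these steps appears here. We use elementary facts about the sphere and the distribution-free guarantee for $\ell_1$-regression (Theorem~\ref{thm:regression}), which \cite{Dan} also uses.

{\bf Label complexity:} As in \cite{Dan}, labels are requested only inside strips, and their number is polylogarithmic in the inverse of the noise rate (Theorem~\ref{thm:detailed}).

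{\bf From approximate to exact learning:} For $\mu=\epsilon$ we get error $\opt+2\epsilon$ in time $d^{O(1/\epsilon^2)}$. So the scheme recovers the bound of \cite{KKMS,DKN}, which the analysis in \cite{Dan} misses by a factor $\log^3(1/\epsilon)$ in the exponent.

{\bf Open questions:} Our classifier is improper, and we do not know a proper learner with the same bounds. The proof also needs subgaussian moments, so it does not cover general log-concave marginals.

\subsection{Algorithmic components, the PTAS, and proof outline}

\subsubsection{Preliminaries}

{\bf Notation.} From now on every example is multiplied by $\sqrt d$. This changes no halfspace, and gives $\|x\|^2=d$ and $\E[xx^\top]=I$. We fix a unit vector $w^*$ with $\Err_\cd(h_{w^*})=\opt$. For a unit vector $w$, the \emph{strip} of width $\gamma>0$ is $T_\gamma(w)=\{x:|\inner{w,x}|\le\gamma\}$. For a strip $T$, we write $\cd|_T$ for $\cd$ conditioned on $x\in T$, and $\|f\|_{r,T}=\E[\,|f(x)|^r\mid x\in T]^{1/r}$. The space of $d$-variate polynomials of degree at most $r$ is $\POL_{r,d}$.

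\noindent{\bf Facts about the sphere.} We use three standard facts. For unit vectors $w,w^*$ and $\gamma>0$,\footnote{The density of $\inner{w,x}$ is proportional to $(1-t^2/d)^{(d-3)/2}$. For $d\ge3$ it is at most $1/\sqrt{2\pi}$, and it is bounded below by a universal constant on $[-1,1]$. For $d=2$ and $\gamma\le\sqrt2$, the probability in (\ref{eq:strip}) is $\frac2\pi\arcsin(\gamma/\sqrt2)$.}
\begin{gather}
\Omega(\min\{\gamma,1\})\le\Pr(|\inner{w,x}|\le\gamma)\le\gamma, \label{eq:strip}\\
\Pr(h_w(x)\ne h_{w^*}(x))=\angle(w,w^*)/\pi\le\|w-w^*\|/2. \label{eq:angle}
\end{gather}
If $z$ is uniform on the sphere of radius $\rho$ in $\reals^n$, $v\in\reals^n$, and $r$ is even, then
\begin{equation}\label{eq:moment}
\E\inner{v,z}^r=(\rho\|v\|)^r\,\frac{1\cdot3\cdots(r-1)}{n(n+2)\cdots(n+r-2)}\le\Big(\rho\|v\|\sqrt{\tfrac r{2n}}\Big)^r,
\end{equation}
where the inequality is AM--GM on the numerator.

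\subsubsection{Polynomial $\ell_1$-regression}

\begin{theorem}[Kalai, Klivans, Mansour and Servedio \cite{KKMS}]\label{thm:regression}
Let $\cq$ be any distribution on labeled points of the sphere, $f$ a classifier, and $P^*\in\POL_{r,d}$. There is an algorithm that, given only $r$, $\beta\in(0,1]$ and examples from $\cq$, runs in time $\poly(d^r,1/\beta)$ and with probability at least $9/10$ returns $P\in\POL_{r,d}$ with
\[
\Err_\cq(\sign P)\le\Err_\cq(f)+\E_\cq|f(x)-P^*(x)|+\beta .
\]
\end{theorem}

We recall why this holds. A linear program finds $P_0\in\POL_{r,d}$ minimizing the empirical mean of $|P_0(x)-y|$, and we set $P=P_0-a$ for the empirically best threshold $a$. A uniformly random $a\in[-1,1]$ errs on $(x,y)$ with probability at most $\frac12|P_0(x)-y|$. So the empirical error of $\sign P$ is at most the empirical mean of $\frac12|P^*(x)-y|$, whose expectation is at most $b=\Err_\cq(f)+\frac12\E_\cq|f-P^*|$. The VC dimension is at most $(d+1)^r$, so with $\poly(d^r,1/\beta)$ examples the expected true error is at most $b+\beta/4$. By Markov's inequality the true error is at most $b+\beta/2$ with probability $\Omega(\beta)$. Repeat $O(1/\beta)$ times and validate.

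\subsubsection{Sign approximation}

Theorem~\ref{thm:regression} calls for a polynomial close to $h_{w^*}$ on the strip. We smooth the sign function so that its $r$th derivative is at most $4^r$, and take the Taylor polynomial at $0$. This creates two errors, and the main point is to measure them under different distributions. The smoothing error is small even on the \emph{whole sphere}, by (\ref{eq:strip}). The Taylor remainder is measured on the \emph{strip}, where it depends on a single moment of $\inner{w^*,x}$. The density of $\inner{w^*,x}$ in the strip is therefore never needed.

\subsubsection{Localization}

Let $c=\E|\inner{w,x}|=\sqrt{d/\pi}\;\Gamma(\frac d2)/\Gamma(\frac{d+1}2)$, which is the same for all unit vectors $w$. By (\ref{eq:strip}), $c\ge\int_0^1(1-\gamma)\,d\gamma=\frac12$. By symmetry $\E[h_w(x)x]=cw$, and hence
\begin{equation}\label{eq:chow}
\E[(h_{w^*}(x)-h_w(x))\,x]=c\,(w^*-w).
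\end{equation}
Without noise, then, one averaged perceptron step moves $w$ exactly to $w^*$. With noise, we restrict the step to a strip around the boundary of $h_w$. This keeps almost all of the signal (\ref{eq:chow}) and limits the effect of the wrong labels.

\subsubsection{The PTAS and its analysis}

We have made no attempt to optimize the constants.

\begin{algorithm}[H]
\caption{Perceptron steps in shrinking strips, then one regression}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $0<\mu,\eta\le1$ and examples from $\cd$.
\STATE \textbf{Parameters:} $K=10^6$, \ $\nu=\mu/(5K)$, \ $r=2\lceil1000/\nu^2\rceil$, \ $k=\lceil\log_2(2/\eta)\rceil$.
\end{algorithmic}
\begin{algorithmic}[1]
\STATE Let $w$ be any unit vector, and let $\theta=2$.
\WHILE{$\theta>K\eta$}
\STATE Let $\hat g$ be the mean of $(y-h_w(x))\,x\,\one_{T_{100\theta}(w)}(x)$ over $N=\lceil2Kdk/\theta\rceil$ fresh examples.
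\STATE Replace $w$ by the unit vector in direction $w+\hat g/c$ (if this is nonzero), and halve $\theta$.
\ENDWHILE
\STATE Let $T=T_{\theta/\nu}(w)$. Apply Theorem~\ref{thm:regression} to $\cd|_T$ with degree $r$ and $\beta=\nu^2$, obtaining $P$.
\STATE Return the classifier $h$ that equals $\sign P$ on $T$ and $h_w$ elsewhere.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[main, detailed]\label{thm:detailed}
Algorithm~\ref{alg} has the following properties.
\begin{itemize}
\item If $\opt\le\eta$, then $\Err_\cd(h)\le\opt+\mu\eta$ with probability at least $7/10$. In particular it tolerates noise rate $(1-\mu)\eta$: if $\opt\le(1-\mu)\eta$, this error is at most $\eta$.
\item Its running time is $\poly(d^{1/\mu^2},1/\eta)$.
\item It requests $d^{O(1/\mu^2)}+O(d\log^2(2/\eta))$ labels.
\end{itemize}
\end{theorem}

This implies the detailed theorem of \cite{Dan}, whose time and label bounds have the exponent $\log^3(1/\mu)/\mu^2$.

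Theorem~\ref{thm:main} follows by guessing $\eta$, as in \cite{Dan}. Let $m=\lceil2/\epsilon\rceil$ and run the algorithm for $\eta=\frac1m,\frac2m,\dots,1$. One of these values lies in $[\opt,\opt+\epsilon/2]$, and with probability at least $7/10$ that run has error at most $(1+\mu)\opt+\epsilon/2$. Choosing the best output on $O(\epsilon^{-2}\log(2/\epsilon))$ fresh examples adds at most $\epsilon/2$, with probability at least $0.99$.

{\bf Proof outline.} The loop maintains $\|w-w^*\|\le\theta$ and ends with $\theta=O(\eta)$. Outside a strip of width $\gamma$, using $h_w$ instead of $h_{w^*}$ costs $\theta^2/\gamma$. Inside the strip, smoothing the sign function at scale $\delta$ costs $O(\delta)$. There $\inner{w^*,x}$ is a term bounded by $\gamma$ plus a subgaussian term of scale $\theta$, so the Taylor remainder is negligible at degree $O(\gamma/\delta+\theta^2/\delta^2)$. With $\gamma=\theta/\nu$ and $\delta=\nu\theta$, both costs are $O(\nu\theta)$ and the degree is $O(1/\nu^2)$.

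\subsection{Related work}

{\bf Upper bounds.} The closest work is \cite{Dan}, from which we take the two-phase design and the planar argument in Lemma~\ref{lem:local}(b). Diakonikolas, Kane, Kontonis, Tzamos and Zarifis \cite{DKKTZ} gave a proper PTAS under the Gaussian distribution, with exponent $\poly(1/\mu)$. It combines a constant-factor learner, a proper agnostic learner, and the soft localization of \cite{DKS}. Diakonikolas, Iakovidis, Kane and Ma \cite{DIKM}, building on a partitioning method of Diakonikolas, Kane and Ma, reach error $(1+\mu)\opt+\epsilon$ for far more general classes by partitioning and boosting. For halfspaces their exponent of $d$ is also $O(1/\mu^2)$, but their time bound is quasi-polynomial in $1/\epsilon$.

Both of our tools have earlier sources. Smoothing by a band-limited kernel and then applying Taylor's theorem is the \emph{FT-mollification} of Kane, Nelson and Woodruff \cite{KNW} and Diakonikolas, Kane and Nelson \cite{DKN}. Our kernel is the classical one of Jackson and de la Vall\'ee Poussin. The guarantee of our first phase is known \cite{ABL}; see also \cite{DKS,DKTZ}. Perceptron updates in shrinking strips were analyzed by Yan and Zhang \cite{YZ} and, with optimal noise tolerance, by Shen \cite{Shen}. Without the strip, our update is that of normalized binary iterative hard thresholding; see \cite{MM}. What we contribute is the direct approximation on a wide strip (Lemma~\ref{lem:strip}) and the short analysis of the update (Lemma~\ref{lem:step}).

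\noindent{\bf Lower bounds.} Under the Gaussian distribution, error $\opt+\epsilon$ cannot be reached in polynomial time if learning sparse parities with noise is hard \cite{KK}, and its statistical query complexity is $d^{\Omega(1/\epsilon^2)}$ \cite{DKPZ}. Normalizing Gaussian examples makes them uniform on the sphere, so this suggests that $1/\mu^2$ is the right exponent.

\section{Proof of Theorem~\ref{thm:detailed}}

Both phases of the algorithm rest on the same two estimates.

\begin{lemma}[localization]\label{lem:local}
Let $w$ be a unit vector with $\|w-w^*\|\le\theta$. Let $T=T_\gamma(w)$ and $B=\{x\notin T:h_w(x)\ne h_{w^*}(x)\}$.
\begin{itemize}
\item[(a)] For every $u\in\reals^d$ and even $r\ge2$, \ $\|\inner{u,x}\|_{r,T}\le\sqrt{2r}\,\|u\|$.
\item[(b)] Both $\Pr(B)$ and $\|\E[h_w(x)\,x\,\one_B]\|$ are at most $\theta^2/\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $u=aw+v$ with $v\perp w$, and let $t=\inner{w,x}$. Conditioning on $|t|\le\gamma$ can only decrease $\E t^r$, so $\|t\|_{r,T}\le\sqrt r$ by (\ref{eq:moment}). Given $t$, the vector $x-tw$ is uniform on a sphere of radius at most $\sqrt d$ in a space of dimension $d-1\ge d/2$. So (\ref{eq:moment}) also gives $\|\inner{v,x}\|_{r,T}\le\sqrt r\,\|v\|$. Add the two bounds and use $|a|+\|v\|\le\sqrt2\,\|u\|$.

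(b) Let $\bar x$ be the projection of $x$ on a plane containing $w$ and $w^*$, and let $R=\|\bar x\|$, so that $\E R^2=2$. The event $A=\{h_w(x)\ne h_{w^*}(x)\}$ depends only on the direction of $\bar x$, so it is independent of $R$. By (\ref{eq:angle}), $\Pr(A)\le\theta/2$. On $B$ we have $\gamma<|\inner{w,x}|\le|\inner{w-w^*,x}|\le\theta R$. Thus $\one_B\le\one_A\cdot\theta R/\gamma$, and
\[
\Pr(B)\le\frac{\theta^2}{2\gamma}\,\E R\le\frac{\theta^2}\gamma,
\qquad
\E[R\,\one_B]\le\frac{\theta^2}{2\gamma}\,\E R^2=\frac{\theta^2}\gamma .
\]
Finally, $h_w\one_B$ is a function of $\bar x$ and $\E[x\mid\bar x]=\bar x$, so $\|\E[h_w(x)\,x\,\one_B]\|\le\E[R\,\one_B]$.
\end{proof}

The next lemma analyzes one round of the loop.

\begin{lemma}[perceptron step]\label{lem:step}
Let $w$ be a unit vector with $\|w-w^*\|\le\theta\le2$, and suppose $\opt\le\theta/10^6$. Let $T=T_{100\theta}(w)$ and $g=\E[(y-h_w(x))\,x\,\one_T]$. If $\|\hat g-g\|\le\theta/20$, then $w'=w+\hat g/c$ is nonzero and $w'/\|w'\|$ is within distance $\theta/2$ of $w^*$.
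\end{lemma}

\begin{proof}
Let $\gamma=100\theta$ and let $B$ be as in Lemma~\ref{lem:local}. Pointwise,
\[
(y-h_w)\one_T=(h_{w^*}-h_w)+2h_w\one_B+(y-h_{w^*})\one_T .
\]
Multiply by $x$ and take expectations. By (\ref{eq:chow}), the first term gives $c(w^*-w)$. By Lemma~\ref{lem:local}(b), the second gives a vector of norm at most $2\theta^2/\gamma=0.02\,\theta$. For the third, let $u$ be any unit vector. Cauchy--Schwarz, (\ref{eq:strip}) and Lemma~\ref{lem:local}(a) give
\[
\E[(y-h_{w^*})\inner{u,x}\one_T]\le2\sqrt{\opt}\cdot\sqrt{\Pr(T)}\,\|\inner{u,x}\|_{2,T}\le4\sqrt{\opt\cdot\gamma}\le0.04\,\theta .
\]
Hence $\|w'-w^*\|=\|\hat g-c(w^*-w)\|/c\le0.11\,\theta/c\le\theta/4$, and in particular $w'\neq0$. Normalizing moves $w'$ by $|\,\|w'\|-1|\le\|w'-w^*\|\le\theta/4$.
\end{proof}

For the regression we need the following polynomial, which is constructed in Section~\ref{sec:sign}.

\begin{lemma}[approximation on a strip]\label{lem:strip}
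Let $w$ be a unit vector with $\|w-w^*\|\le\theta$. Let $0<\nu\le1$ and $T=T_{\theta/\nu}(w)$. For every even $r\ge2000/\nu^2$ there is $P^*\in\POL_{r,d}$ with $\E[\,|h_{w^*}-P^*|\,\one_T]\le3\nu\theta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:detailed}]
\emph{The loop.} Suppose $\opt\le\eta$. There are at most $k$ rounds, and in each of them $\opt\le\theta/K$. In any round, $\hat g$ is an unbiased estimate of the vector $g$ of Lemma~\ref{lem:step}, and by (\ref{eq:strip}),
\[
\E\|\hat g-g\|^2\le\frac{4d\cdot100\theta}N\le\frac1{10k}\Big(\frac\theta{20}\Big)^2 .
\]
By Markov's inequality and a union bound, with probability at least $9/10$ every round has $\|\hat g-g\|\le\theta/20$. The bound $\|w-w^*\|\le\theta$ holds at the start, and then Lemma~\ref{lem:step} preserves it. So the loop ends with $\|w-w^*\|\le\theta\le K\eta$.

\emph{The regression.} Apply Theorem~\ref{thm:regression} with $f=h_{w^*}$ and the polynomial $P^*$ of Lemma~\ref{lem:strip}, and multiply its conclusion by $\Pr(T)\le\theta/\nu$. With probability at least $9/10$,
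\[
\Pr(h(x)\ne y,\ x\in T)\le\Pr(h_{w^*}(x)\ne y,\ x\in T)+3\nu\theta+\nu\theta .
\]
Outside $T$ we have $h=h_w$, so Lemma~\ref{lem:local}(b) with $\gamma=\theta/\nu$ gives
\[
\Pr(h(x)\ne y,\ x\notin T)\le\Pr(h_{w^*}(x)\ne y,\ x\notin T)+\nu\theta .
\]
Adding the two, $\Err_\cd(h)\le\opt+5\nu\theta\le\opt+\mu\eta$.

\emph{Time and labels.} This part does not assume $\opt\le\eta$. Throughout the run $\eta\le\theta\le2$. A round draws $N=O(dk/\eta)$ examples and needs labels only for those in its strip. Their expected number is at most $100\theta N=O(dk)$, so the loop requests $O(dk^2)$ labels in expectation. The regression takes $\poly(d^r,1/\nu)=d^{O(1/\mu^2)}$ time and labeled examples from $\cd|_T$. By (\ref{eq:strip}), each such example costs $1/\Pr(T)=O(1/\eta)$ unlabeled draws in expectation.

To make these bounds hold in the worst case, stop with an arbitrary output if the number of draws or of labels exceeds $20$ times the bound on its expectation. This happens with probability at most $1/10$, so the total failure probability is at most $3/10$.
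\end{proof}

\section{Polynomial approximation of the sign function}\label{sec:sign}

\subsection{Approximation on the line}

\begin{lemma}\label{lem:sign}
There is a real random variable $\xi$ with $\E|\xi|\le1$ such that, for every integer $r\ge1$, some polynomial $p$ of degree less than $r$ satisfies
\[
|\sign(s)-p(s)|\le2\Pr(|\xi|\ge|s|)+\Big(\frac{4e|s|}r\Big)^r\qquad\text{for all }s\in\reals .
\]
\end{lemma}

\begin{proof}
Recall that $\int_\reals(\frac{\sin t}t)^4dt=\frac{2\pi}3$, and let $\xi$ have density $\kappa(t)=\frac3{2\pi}(\frac{\sin t}t)^4$. Since $\kappa(t)\le\frac12\min\{1,t^{-4}\}$, we have $\E|\xi|\le1$. Let $F(s)=\E\sign(s+\xi)$. Adding $\xi$ can change the sign of $s$ only if $|\xi|\ge|s|$, so
\[
|\sign(s)-F(s)|\le2\Pr(|\xi|\ge|s|).
\]
The function $\frac{\sin t}t=\int_0^1\cos(\lambda t)\,d\lambda$ and all its derivatives are bounded by $1$ in absolute value. By the product rule, the $j$th derivative of its fourth power is bounded by $4^j$. As $F'=2\kappa$, we get $|F^{(r)}|\le4^r$ on $\reals$. Let $p$ be the Taylor polynomial of $F$ at $0$ of order $r-1$. Then $|F(s)-p(s)|\le(4|s|)^r/r!\le(4e|s|/r)^r$.
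\end{proof}

\subsection{Approximation on a strip: proof of Lemma~\ref{lem:strip}}

Let $s=\inner{w^*,x}$ and $\delta=\nu\theta$. Take $P^*(x)=p(s/\delta)$, with $p$ and $\xi$ from Lemma~\ref{lem:sign} and $\xi$ independent of $x$. Integrate the bound of that lemma over $T$, and drop the restriction to $T$ in the first term:
\[
\E[\,|h_{w^*}-P^*|\,\one_T]\le2\Pr(|s|\le\delta|\xi|)+\Pr(T)\Big(\frac{4e\,\|s\|_{r,T}}{r\delta}\Big)^r .
\]
By (\ref{eq:strip}), the first term is at most $2\delta\,\E|\xi|\le2\nu\theta$. For the second, write $s=\inner{w,x}+\inner{w^*-w,x}$. The definition of $T$ and Lemma~\ref{lem:local}(a) give $\|s\|_{r,T}\le\theta/\nu+\sqrt{2r}\,\theta$. Since $r\nu^2\ge2000$,
\[
\frac{4e\,\|s\|_{r,T}}{r\delta}\le4e\left(\frac1{r\nu^2}+\sqrt{\frac2{r\nu^2}}\right)\le\frac12 .
\]
So the second term is at most $(\theta/\nu)\,2^{-r}\le\nu\theta$, because $2^{-r}\le1/r\le\nu^2$. \qed

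\end{document}
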